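\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bary}{\operatorname{bar}}

\begin{document}

\title{Sharp volume bounds from a Finsler length spectrum in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M = \Gamma \backslash X$ be a closed locally symmetric manifold of noncompact type, and let $g_0$ be the symmetric metric of least normalized entropy, scaled to have entropy one. For $\gamma \in \Gamma$, let $\ell(\gamma)$ be the logarithm of the product of the moduli of the expanding eigenvalues of $\Ad \gamma$. We show that a Riemannian metric on $M$ in which every loop in the class $\gamma$ has length at least $\ell(\gamma)$ has volume at least that of $g_0$, in two cases: when each irreducible factor of $X$ is a hyperbolic plane or the symmetric space of a complex simple group, and when each factor has rank one. In the first case equality characterizes $g_0$. This sharp inequality is predicted by the minimal entropy conjecture, which we do not prove.
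\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A locally symmetric metric of noncompact type is expected to have the least volume among all metrics whose universal cover is equally large. Let $X = G/K$ be a symmetric space of noncompact type and dimension $n$, where $G$ is the identity component of the isometry group. Let $M = \Gamma \backslash X$, where $\Gamma \subset G$ is a torsion-free cocompact lattice. We denote by $g_0$ the symmetric metric for which an irreducible factor of dimension $n_i$ has volume entropy $\sqrt{n_i/n}$. It has entropy one, and it minimizes $h^n \vol$ among the $G$-invariant metrics, where $h$ denotes volume entropy. The {\it minimal entropy conjecture}, which goes back to Gromov \cite{gromov} and Katok \cite{katok}, states that
$$
h(g)^n \vol(Y, g) \geq |\deg f| \vol(M, g_0)
$$
for any closed oriented Riemannian $n$-manifold $(Y,g)$ and any continuous map $f : Y \to M$. Katok proved this for surfaces, and Besson, Courtois and Gallot \cite{bcg1} proved it in rank one (see \cite{ruan} for the Cayley plane). Connell and Farb \cite{cf1} treated products of rank one spaces with no factor $\HH^2$, and Merlin \cite{merlin} treated products of copies of $\HH^2$. For irreducible spaces of higher rank, the degree theorem of \cite{cf2} gives an inequality of this form in most cases, but not with the sharp constant.

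\medskip

The conjecture makes a prediction about lengths of closed curves. For $\gamma \in G$ put
$$
\ell(\gamma) := \sum_{|z| > 1} \log |z|,
$$
where $z$ runs over the eigenvalues of $\Ad \gamma$, counted with multiplicity. This is the translation length of $\gamma$ for the invariant Finsler metric on $X$ defined by the sum $2\rho$ of the positive roots (see Verovic \cite{verovic}). Balls for this metric have exponential volume growth rate one. For $\gamma \in \pi_1 Y$, let $\ell_g(\gamma)$ be the least length of a loop freely homotopic to $\gamma$. In analogy with Thurston's stretch factor, define
$$
L(f, g) := \sup_{\gamma \neq 1} \frac{\ell(f_* \gamma)}{\ell_g(\gamma)}.
$$
If $f$ is a homotopy equivalence, then $h(g) \leq L(f,g)$, by inequality (\ref{coarse}) below and a count of orbit points. The conjecture thus predicts that the volume inequality holds with $L(f,g)$ in place of $h(g)$. We call this the {\it Lipschitz form} of the conjecture.

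\medskip

The Lipschitz form also strengthens the question of whether an inequality between marked length spectra forces the same inequality between volumes. That question was answered for negatively curved surfaces by Croke and Dairbekov \cite{cd}, and its analogue for manifolds with boundary was answered near flat and real hyperbolic metrics by Burago and Ivanov \cite{bi1}, \cite{bi2}. We have $\ell \leq \ell_{g_0}$, and in higher rank equality holds only for translations in one direction of the Weyl chamber. So the hypothesis $\ell_g \geq \ell$ is considerably weaker than $\ell_g \geq \ell_{g_0}$. On a product of two surfaces, for instance, it lets curves in either factor shrink by a factor $\sqrt{2}$.

\medskip

We prove the Lipschitz form for two classes of spaces. An irreducible symmetric space is said to be of {\it complex type} if it is the quotient of a complex simple Lie group by a maximal compact subgroup.

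\begin{theorem} \label{mainthm}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] every irreducible factor of $X$ is either $\HH^2$ or of complex type;
\item[(b)] every irreducible factor of $X$ has rank one.
\end{itemize}
Let $(Y,g)$ be a closed, connected, oriented Riemannian $n$-manifold, and let $f : Y \to M$ be a continuous map of nonzero degree. Then
$$
L(f,g)^n \vol(Y,g) \geq |\deg f| \vol(M, g_0).
$$
In case (a), equality holds if and only if $f$ is homotopic to a Riemannian covering $(Y, L(f,g)^2 g) \to (M, g_0)$.
\end{theorem}

In case (a) the inequality comes from a pointwise estimate, which requires neither a lattice nor equality of dimensions. Here and below, $|\cdot|$ applied to a linear map denotes the Hilbert--Schmidt norm.

\begin{theorem} \label{mapthm}
Let $X$ be as in (a), let $(Y,g)$ be a closed connected Riemannian manifold, and let $\tau : \pi_1 Y \to G$ be a homomorphism with Zariski dense image. Suppose that $\ell(\tau(\gamma)) \leq L \, \ell_g(\gamma)$ for some $L > 0$ and all $\gamma$. Then there is a $\tau$-equivariant Lipschitz map $F : \tilde{Y} \to (X, g_0)$ with $|dF|^2 \leq n L^2$ almost everywhere.
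\end{theorem}

For homotopy equivalences, the inequality of Theorem \ref{mainthm} is a consequence of the entropy theorems quoted above whenever they apply. To our knowledge it is new for all spaces in (a) with a factor of rank at least two, such as $SL_m(\C)/SU(m)$ for $m \geq 3$, and for mixed products such as $\HH^2 \times \HH^2 \times \HH^4$. No assumption is made on the curvature of $g$ or on its distance from $g_0$.

\medskip

These results fall short of the minimal entropy conjecture itself. A bound on entropy provides measures on the boundary whose densities are merely integrable, whereas we integrate the square or the fourth power of the density. We also do not treat the remaining real forms of higher rank, such as $SL_3(\R)/SO(3)$.

\medskip

As in \cite{bcg1}, we map $\tilde{Y}$ to measures on the boundary and then take a center. The difference is that our centers minimize a R\'enyi divergence over a space larger than $X$. For the right order of the divergence, the differential of the center is bounded by completing a square. Minimization of $L^p$ norms of boundary data is the basis of Biswas's $p$-barycenter maps \cite{biswas}. Our first center is a variant of the $L_p$ John ellipsoids of \cite{lyz} and of the balanced Hermitian forms of \cite{bly}. The minimization problem defining our second center appears in information theory \cite{lp}.

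\medskip

Section 2 contains background and the construction of the measures. Section 3 establishes the estimates for the two centers, and section 4 deduces the theorems.

\section{Preliminaries}

Let $o \in X$ be the point fixed by $K$. Let $\mathfrak{g} = \mathfrak{k} \oplus \mathfrak{p}$ be the Cartan decomposition, and let $G = KAN$ be an Iwasawa decomposition, written $\gamma = k \exp(H(\gamma)) n$. Let $\rho$ be half the sum of the positive restricted roots, counted with multiplicity. Let $P \supset AN$ be the minimal parabolic subgroup, and let $\FF = G/P$ be the Furstenberg boundary.

\medskip

For $x \in X$, denote by $\mu_x$ the probability measure on $\FF$ invariant under the stabilizer of $x$. We write $\mu = \mu_o$ and $\mu_x = e^{-b_x} \mu$. Then (see \cite{helgason}, Chapter I, \S 5)
\begin{equation} \label{poisson}
b_{\gamma o}(kP) = 2\rho(H(\gamma^{-1} k)), \qquad \gamma \in G, \ k \in K.
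\end{equation}
Let $db(\xi)$ be the differential of the function $x \mapsto b_x(\xi)$. On the irreducible factor $X_i$ it has constant $g_0$-norm, equal to the volume entropy $h_i = \sqrt{n_i/n}$ of $X_i$. The quadratic form $\int db(\xi)^2 d\mu_x(\xi)$ is $G$-invariant, so on each factor it is a multiple of $g_0$, and distinct factors are orthogonal for it. Taking the trace on each factor gives
\begin{equation} \label{fisher}
g_0(a,a) = n \int_{\FF} db(\xi)(a)^2 \, d\mu_x(\xi), \qquad a \in T_x X.
\end{equation}

\medskip

Let $d = \dim N$, and let $R = \Lambda^d \Ad$ be the representation of $G$ on $\Lambda^d \mathfrak{g}$, with the inner product defined by the Cartan involution. The spectral radius of $R(\gamma)$ is $e^{\ell(\gamma)}$, and $\log \|R(\gamma)\|$ is the Finsler distance from $o$ to $\gamma o$. If $e$ is a unit vector in the line $\Lambda^d \mathfrak{n}$, then (\ref{poisson}) gives $e^{b_{\gamma o}(kP)} = |R(\gamma^{-1}k) e|$. Hence
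\begin{equation} \label{blower}
b_{\gamma o} \geq - \log \|R(\gamma)\|.
\end{equation}

\medskip

We write $L^{\infty}(\FF)$ for the space of real functions essentially bounded with respect to $\mu$. We identify $u \in L^{\infty}(\FF)$ with the measure $e^{-u} \mu$, so that $G$ acts on $L^{\infty}(\FF)$ by push-forward of measures. This action is affine and isometric.

\begin{lemma} \label{family}
Let $Y$ and $\tau$ be as in Theorem \ref{mapthm}, with $X$ arbitrary and $L = 1$. Then for every $\epsilon > 0$ there is a smooth $\tau$-equivariant map $u^{\epsilon} : \tilde{Y} \to L^{\infty}(\FF)$ such that
\begin{equation} \label{gradbound}
\sum_j du^{\epsilon}(e_j)^2 \leq (1+\epsilon)^2 \qquad \mu\hbox{-almost everywhere}
\end{equation}
for every orthonormal basis $(e_j)$ of a tangent space of $\tilde{Y}$. These maps converge uniformly as $\epsilon \to 0$.
\end{lemma}

\noindent{\bf Proof:} We begin with a standard comparison of norms with spectral radii. Let $\mathcal{A}$ be the linear span of $R(G)$. It is closed under transposition, so the form $(S,T) \mapsto \tr(ST)$ is nondegenerate on $\mathcal{A}$. By Zariski density, $\mathcal{A}$ has a basis $R(\tau(\gamma_1)), \dots, R(\tau(\gamma_r))$ with $\gamma_j \in \pi_1 Y$. So there are constants $C_1, C_2$ such that for all $\gamma \in \pi_1 Y$,
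$$
\|R(\tau(\gamma))\| \leq C_1 \max_j |\tr R(\tau(\gamma \gamma_j))| \leq C_2 \max_j e^{\ell(\tau(\gamma \gamma_j))}.
$$
Fix $y_0 \in \tilde{Y}$. Since $\ell(\tau(\gamma \gamma_j)) \leq \ell_g(\gamma \gamma_j) \leq d(y_0, \gamma y_0) + d(y_0, \gamma_j y_0)$, there is a constant $C$ with
\begin{equation} \label{coarse}
\log \|R(\tau(\gamma))\| \leq d(y_0, \gamma y_0) + C, \qquad \gamma \in \pi_1 Y.
\end{equation}

\medskip

Now put
$$
u_y(\xi) := \inf_{\gamma \in \pi_1 Y} \left( b_{\tau(\gamma) o}(\xi) + d(y, \gamma y_0) \right).
$$
This is a Borel function of $\xi$. By (\ref{blower}) and (\ref{coarse}), it satisfies $-d(y,y_0) - C \leq u_y \leq d(y,y_0)$. For each $\xi$ it is $1$-Lipschitz in $y$. The measure $e^{-u_y} \mu$ is the supremum of the measures $e^{-d(y, \gamma y_0)} \mu_{\tau(\gamma) o}$, so the map $y \mapsto u_y$ is equivariant.

\medskip

Finally, let $\chi$ be a smooth radial probability density on Euclidean space of dimension $\dim Y$, supported in a ball of small radius $r$, and set
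$$
u^{\epsilon}_y(\xi) := \int_{T_y \tilde{Y}} u_{\exp_y w}(\xi) \chi(w) \, dw.
$$
The substitution $y' = \exp_y w$ expresses this as an integral against a smooth kernel, so $u^{\epsilon}$ is a smooth map into $L^{\infty}(\FF)$. It is equivariant because the action is affine, and it is within distance $r$ of $u$. If $w$ is parallel along a unit speed curve $y(t)$ and $|w| \leq r$, then $\exp_{y(t)} w$ has speed at most $1 + O(r^2)$, uniformly since $Y$ is compact. Choosing $r \leq \epsilon$ small enough therefore makes each function $y \mapsto u^{\epsilon}_y(\xi)$ $(1+\epsilon)$-Lipschitz, which gives (\ref{gradbound}). $\diamond$

\medskip

Suppose now that $X$ has rank one. Let $\DD$ be the set of probability measures on $\FF$ of the form $\nu = e^{-\phi} \mu$ with $\phi \in L^{\infty}(\FF)$. In terms of densities, $\DD$ is an open convex subset of an affine hyperplane of $L^{\infty}(\FF)$, and it contains a copy $\{\mu_x\}$ of $X$. We represent a tangent vector at $\nu$ by the variation $\sigma$ of $\phi$. Thus $\int \sigma \, d\nu = 0$, and we give $\sigma$ its norm in $L^2(\nu)$. The next lemma restates the calibrations of \cite{bcg1} in the form that we need.

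\begin{lemma} \label{calibration}
Let $X$ be a rank one symmetric space of noncompact type, of dimension $m$ and volume entropy $h$. There is a smooth, closed, $G$-invariant $m$-form $\Omega$ on $\DD$ which restricts to the volume form on $X$ and has the following property. For any linear map $\sigma$ from a Euclidean space to $T_{\nu} \DD$, the form $\sigma^* \Omega$ is a sum of decomposable forms whose norms add up to at most $(|\sigma|^2/h^2)^{m/2}$.
\end{lemma}

\noindent{\bf Proof:} Suppose first that $m \geq 3$. Let $B_{\xi} = b(\xi)/h$ be the Busemann function at $\xi$, and let $\bary(\nu)$ be the point minimizing $\int B_{\xi} \, d\nu$. The map $\bary : \DD \to X$ is smooth and equivariant, and $\bary(\mu_x) = x$. At the point $\bary(\nu)$, put $Q = \int dB_{\xi}^2 \, d\nu$ and $S = \int \Hess B_{\xi} \, d\nu$. We use the inequality of Besson, Courtois and Gallot (\cite{bcg1}, \cite{bcg2}, and \cite{ruan} for the Cayley plane):
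$$
\frac{(\det Q)^{1/2}}{\det S} \leq \left( \frac{\sqrt{m}}{h} \right)^m.
$$
Differentiating the equation $\int \nabla B_{\xi} \, d\nu = 0$ gives $d\bary = S^{-1} J$, where $J \sigma = \int \sigma \nabla B_{\xi} \, d\nu$. Since $JJ^* = Q$, we can write $J = Q^{1/2} J_0$ with $J_0 J_0^* = \Id$. Let $\Omega$ be the pull-back of the volume form by $\bary$. Then $\sigma^* \Omega$ is decomposable, and its norm is
$$
\frac{(\det Q)^{1/2}}{\det S} \det(J_0 \sigma \sigma^* J_0^*)^{1/2} \leq \left( \frac{\sqrt{m}}{h} \right)^m \left( \frac{|\sigma|^2}{m} \right)^{m/2},
$$
as required.

\medskip

Suppose next that $m = 2$, so that $\FF$ is a circle. For tangent vectors $\sigma, \sigma'$ at $\nu$, let $U, U'$ be primitives of the signed measures $\sigma \nu, \sigma' \nu$, and put
$$
\Omega(\sigma, \sigma') := \frac{4\pi}{h^2} \int_{\FF} U \, dU'.
$$
This form is $G$-invariant. It has constant coefficients for the affine structure of $\DD$, so it is closed. Choose an angular coordinate $\theta$ in which $\nu = d\theta/2\pi$, and write $\sigma = \sqrt{2} \sum_{j \geq 1} (\alpha_j(\sigma) \cos j\theta + \beta_j(\sigma) \sin j\theta)$. Then
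$$
\Omega = \frac{2}{h^2} \sum_{j \geq 1} \frac{1}{j} \, \alpha_j \wedge \beta_j.
$$
After pulling back by a linear map $\sigma$, the norms of the terms add up to at most $h^{-2} \sum_j (|\sigma^* \alpha_j|^2 + |\sigma^* \beta_j|^2) = |\sigma|^2/h^2$. At $\nu = \mu_x$ the coordinate $\theta$ is the visual angle at $x$. So on $T_x X$ only $\alpha_1$ and $\beta_1$ are nonzero, and they are $h/\sqrt{2}$ times an orthonormal coframe. With the appropriate orientation of $\FF$, the form $\Omega$ therefore restricts to the area form. $\diamond$

\section{Some properties of R\'enyi centers}

For mutually absolutely continuous measures $\nu, \nu'$ on $\FF$ and $p > 1$, the quantity $\log \int (d\nu/d\nu')^p \, d\nu'$ is, up to normalization, the R\'enyi divergence of order $p$. It is unchanged when both measures are moved by the same element of $G$. We minimize it in $\nu'$, with $p = 4$ in case (a) and $p = 2$ in case (b).

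\medskip

We begin with case (a). Let $\hat{G}$ be the finite cover of $G$ which is a product of copies of $SL_2(\R)$ and of simply connected complex simple groups. To a factor $SL_2(\R)$ we attach its standard representation on $\C^2$. To a complex factor we attach the irreducible holomorphic representation whose highest weight is the sum of the positive roots. The restricted roots of a complex group have multiplicity two, so in both cases the restriction of the highest weight to the Lie algebra of $A$ is the $\rho$ of that factor.

\medskip

Let $W$ be the tensor product of these representations, and let $m = \dim_{\C} W$. Give $W$ a Hermitian inner product for which $\mathfrak{k}$ acts by skew-adjoint operators and $\mathfrak{p}$ by self-adjoint operators. Let $v_0 \in W$ be the tensor product of unit highest weight vectors. For $\xi = kP$ put $v_{\xi} = k v_0$, a unit vector which is well defined up to a phase. Then (\ref{poisson}) gives
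\begin{equation} \label{vector}
|\gamma^{-1} v_{\xi}|^2 = e^{b_{\gamma o}(\xi)}.
\end{equation}
Moreover,
\begin{equation} \label{scalar}
\int_{\FF} v_{\xi} v_{\xi}^* \, d\mu(\xi) = \frac{1}{m} \Id.
\end{equation}
Indeed, the integral is the tensor product of the corresponding integrals for the factors. For $SL_2(\R)$ we are averaging the projections onto the real lines of $\R^2$. For a complex factor the representation stays irreducible under the maximal compact subgroup, and Schur's lemma applies.

\medskip

Let $\PP$ be the space of positive definite Hermitian forms on $W$ of determinant one. A tangent vector at $q \in \PP$ is a trace-free $q$-self-adjoint operator $T$, and we put $\|T\|^2 = \tr(T^2)/m$. With this metric $\PP$ is a nonpositively curved symmetric space, with geodesics $q_t(v) = \langle e^{tT} v, v \rangle_q$. The center of $\hat{G}$ acts on $W$ by scalars of modulus one, so $G$ acts isometrically on $\PP$ by $(\gamma q)(v) = q(\gamma^{-1} v)$.

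\medskip

Write $\hat{v}_{\xi} = v_{\xi}/q(v_{\xi})^{1/2}$ and $s_T(\xi) = \langle T \hat{v}_{\xi}, \hat{v}_{\xi} \rangle_q$. At $t = 0$ we have
\begin{equation} \label{derivs}
\frac{d}{dt} \log q_t(v_{\xi}) = s_T(\xi), \qquad \frac{d^2}{dt^2} \log q_t(v_{\xi}) = q(T \hat{v}_{\xi}) - s_T(\xi)^2 \geq 0.
\end{equation}

\begin{lemma} \label{embedding}
The map $\gamma o \mapsto |\gamma^{-1} \cdot|^2$ is an equivariant, totally geodesic embedding of $X$ in $\PP$. The metric that it induces on $X$ is $(2/n) g_0$.
\end{lemma}

\noindent{\bf Proof:} For $a \in \mathfrak{p}$, the geodesic $x_t = \exp(ta) o$ is sent to the geodesic $q_t$ with $T = -2a$, so it suffices to compute $\|T\|$. By (\ref{vector}) we have $s_T = db(a)$, and
$$
\int q_t(v_{\xi})^{-1} d\mu = \mu_{x_t}(\FF) = 1
$$
for all $t$. Differentiating twice at $t = 0$ and using (\ref{derivs}), we get $\int |T v_{\xi}|^2 d\mu = 2 \int s_T^2 \, d\mu$. The left side equals $\|T\|^2$ by (\ref{scalar}), and the right side equals $(2/n) g_0(a,a)$ by (\ref{fisher}). $\diamond$

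\medskip

For $q \in \PP$, let $\mu_q$ be the measure $q(v_{\xi})^{-1} d\mu(\xi)$. The vector $v_{\gamma^{-1} \xi}$ is a unit multiple of $\gamma^{-1} v_{\xi}/|\gamma^{-1} v_{\xi}|$, so (\ref{vector}) shows that $\gamma_* \mu_q = \mu_{\gamma q}$. For $u \in L^{\infty}(\FF)$ define
$$
\Theta_u(q) := \log \int \left( \frac{d(e^{-u} \mu)}{d\mu_q} \right)^4 d\mu_q = \log \int q(v_{\xi})^3 e^{-4u(\xi)} d\mu(\xi).
$$
The first expression shows that $\Theta_{\gamma u}(\gamma q) = \Theta_u(q)$.

\begin{prop} \label{ellipsoid}
The function $\Theta_u$ has a unique minimum point $q(u) \in \PP$, and the map $u \mapsto q(u)$ is smooth and $G$-equivariant. For each $u$ there is a probability measure $\pi \ll \mu$ on $\FF$ such that
$$
\|dq_u(\delta)\|^2 \leq 2 \int \delta^2 \, d\pi \qquad \hbox{for all } \delta \in L^{\infty}(\FF).
$$
\end{prop}

\noindent{\bf Proof:} By Jensen's inequality and (\ref{scalar}),
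$$
\Theta_u(q) \geq -4 \|u\|_{\infty} + 3 \log \left( \frac{\tr q}{m} \right).
$$
So $\Theta_u$ is proper on $\PP$ and attains its minimum. At a point $q$, let $\pi$ be the probability measure proportional to $q(v_{\xi})^3 e^{-4u} \mu$. By (\ref{derivs}),
\begin{align*}
d\Theta_u(T) & = 3 \int s_T \, d\pi, \\
\Hess \Theta_u(T,T) & = 3 \int \left( q(T \hat{v}_{\xi}) - s_T^2 \right) d\pi + 9 \Var_{\pi}(s_T).
\end{align*}
In particular $\Theta_u$ is geodesically convex.

\medskip

At a critical point, $\int s_T \, d\pi = 0$ for all trace-free $T$. This means that the $\pi$-average of the $q$-orthogonal projections onto the lines $\C v_{\xi}$ is $\Id/m$. Hence $\int q(T \hat{v}_{\xi}) d\pi = \|T\|^2$, and at a critical point we have
\begin{equation} \label{hessian}
\Hess \Theta_u(T,T) = 3 \|T\|^2 + 6 \int s_T^2 \, d\pi.
\end{equation}
Thus all critical points are nondegenerate, and by convexity there is only one. It depends equivariantly on $u$ by uniqueness, and smoothly by the implicit function theorem.

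\medskip

Now fix $\delta$ and let $T = dq_u(\delta)$. Holding $q$ and $T$ fixed and using $\int s_T \, d\pi = 0$, we find that the derivative of $d\Theta_u(T)$ with respect to $u$ in the direction $\delta$ is $-12 \int s_T \delta \, d\pi$. Differentiating the critical point equation therefore gives
$$
\Hess \Theta_u(T,T) = 12 \int s_T \delta \, d\pi.
$$
Comparing with (\ref{hessian}), we obtain
$$
\|T\|^2 = 4 \int s_T \delta \, d\pi - 2 \int s_T^2 \, d\pi = 2 \int \delta^2 d\pi - 2 \int (\delta - s_T)^2 d\pi,
$$
which proves the estimate. $\diamond$

\medskip

We turn to case (b). Write $X = X_1 \times \dots \times X_k$, so that $\FF = \FF_1 \times \dots \times \FF_k$ and $\mu = \mu_1 \otimes \dots \otimes \mu_k$. Let $\DD_i$ be the space of probability measures on $\FF_i$ defined in section 2. The obvious way to obtain a point of $\prod \DD_i$ from a measure on $\FF$ is to take its marginals. This does not satisfy the estimate below, because functions of different coordinates may be correlated. We take the nearest product measure for the divergence of order two instead.

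\begin{prop} \label{product}
For every $u \in L^{\infty}(\FF)$ there is a unique $k$-tuple of measures $\nu_i = e^{-\phi_i} \mu_i \in \DD_i$ such that the probability measure $\pi$ proportional to $e^{-2u + \sum \phi_j} \mu$ has marginals $\nu_1, \dots, \nu_k$. The map $u \mapsto (\nu_1, \dots, \nu_k)$ is smooth and $G$-equivariant. If $\sigma_i$ is the derivative of $\phi_i$ in the direction $\delta \in L^{\infty}(\FF)$, then
$$
\sum_i \int \sigma_i^2 \, d\nu_i \leq \int \delta^2 \, d\pi.
$$
\end{prop}

\noindent{\bf Proof:} We work in the Banach space $E = \bigoplus_i L^{\infty}(\FF_i)/\R$, and normalize the $\phi_i$ afterwards. The solutions are the critical points of the function
$$
\phi \mapsto \log \int e^{-2u + \sum \phi_j} d\mu + \sum_i \log \int e^{-\phi_i} d\mu_i
$$
on $E$. Its second derivative in the direction $\sigma$ is $\Var_{\pi}(\sum \sigma_i) + \sum \Var_{\nu_i}(\sigma_i)$, which is positive for $\sigma \neq 0$. So there is at most one solution. Since $\pi$ is proportional to $(d\nu/d\nu')^2 \nu'$, where $\nu = e^{-u} \mu$ and $\nu' = \bigotimes \nu_i$, the defining condition is $G$-invariant. Equivariance follows.

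\medskip

Let $\mu^i$ be the product of the measures $\mu_j$ with $j \neq i$. The condition on the marginals says that for each $i$,
\begin{equation} \label{system}
2\phi_i + \log \int e^{-2u + \sum_{j \neq i} \phi_j} d\mu^i = 0 \qquad \hbox{in } L^{\infty}(\FF_i)/\R.
\end{equation}
The left sides define a smooth map $L^{\infty}(\FF) \times E \to E$. Any solution satisfies $\osc \phi_i \leq \osc u$, where $\osc$ is the essential oscillation. So the density of $\pi$ with respect to $\nu'$ is bounded above and below in terms of $\osc u$ and $k$.

\medskip

Let $E_i$ denote conditional expectation with respect to $\pi$, given the $i$-th coordinate. At a solution, represent each $\sigma_i$ by a function of $\nu_i$-mean zero, and put $s = \sum \sigma_j$. The linearization of (\ref{system}) is then
\begin{equation} \label{linear}
\sigma_i + E_i s = 2 E_i \delta + \hbox{constant}.
\end{equation}
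The left side defines a bounded self-adjoint operator $\mathcal{T}$ on the direct sum of the spaces of functions of mean zero in $L^2(\nu_i)$, and
$$
\langle \mathcal{T} \sigma, \sigma \rangle = \sum_i \int \sigma_i^2 \, d\nu_i + \int s^2 \, d\pi.
$$
Hence $\mathcal{T}$ is invertible on this Hilbert space, with inverse of norm at most one. The operator $\mathcal{T} - 2 \Id$ involves only the terms $E_i \sigma_j$ with $i \neq j$. These have bounded kernels, so $\mathcal{T} - 2 \Id$ maps $L^2$ boundedly into $L^{\infty}$. Writing $2\sigma = \mathcal{T} \sigma - (\mathcal{T} - 2\Id) \sigma$, we see that $\mathcal{T}$ is also invertible on $E$, with a bound depending only on $\osc u$ and $k$.

\medskip

Now consider the set of $t \in [0,1]$ for which (\ref{system}) is solvable with $tu$ in place of $u$. It contains $0$, where $\phi = 0$ is a solution, and it is open by the implicit function theorem. On any interval contained in this set, the derivative of the solution with respect to $t$ is bounded in $E$, so the solution extends to the endpoints. Thus the set is all of $[0,1]$. This proves existence, and the implicit function theorem gives smoothness.

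\medskip

Finally, multiply (\ref{linear}) by $\sigma_i$, integrate against $\nu_i$, and sum over $i$. This yields
$$
\sum_i \int \sigma_i^2 \, d\nu_i = 2 \int s \delta \, d\pi - \int s^2 d\pi = \int \delta^2 d\pi - \int (\delta - s)^2 d\pi,
$$
as required. $\diamond$

\section{Proof of main theorem}

We first construct the map of Theorem \ref{mapthm}.

\medskip

\noindent{\bf Proof of Theorem \ref{mapthm}:} After rescaling $g$ we may assume that $L = 1$. Let $u^{\epsilon}$ be given by Lemma \ref{family}. We regard $X$ as a complete totally geodesic submanifold of $\PP$, and we let $\Pi : \PP \to X$ be the nearest point projection. It is smooth and $G$-equivariant, and it is $1$-Lipschitz for the induced metric on $X$, because $\PP$ is nonpositively curved. Put
$$
F_{\epsilon}(y) := \Pi(q(u^{\epsilon}_y)).
$$
This is a smooth $\tau$-equivariant map $\tilde{Y} \to X$. Let $(e_j)$ be an orthonormal basis of $T_y \tilde{Y}$. The measure $\pi$ of Proposition \ref{ellipsoid} depends only on $u^{\epsilon}_y$, and not on $j$. So Lemma \ref{embedding}, Proposition \ref{ellipsoid} and (\ref{gradbound}) give
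$$
|dF_{\epsilon}|^2 \leq \frac{n}{2} \sum_j \| dq(du^{\epsilon}(e_j)) \|^2 \leq n \int \sum_j du^{\epsilon}(e_j)^2 \, d\pi \leq n(1+\epsilon)^2.
$$
As $\epsilon \to 0$, the maps $u^{\epsilon}$ converge. Hence the uniformly Lipschitz maps $F_{\epsilon}$ converge locally uniformly to an equivariant Lipschitz map $F$. In local coordinates their differentials converge weak-$*$ in $L^{\infty}$. By lower semicontinuity of the energy on each open set, $|dF|^2 \leq n$ almost everywhere. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{mainthm}:} We may take $f$ to be smooth. Let $\tau = f_* : \pi_1 Y \to \Gamma$, and let $\tilde{f} : \tilde{Y} \to X$ be a $\tau$-equivariant lift of $f$. Since $\deg f \neq 0$, the image of $\tau$ has finite index in $\Gamma$. It is therefore Zariski dense by the Borel density theorem, and $L(f,g) > 0$. We also have $L(f,g) < \infty$, because $f$ is Lipschitz and $\ell \leq \ell_{g_0}$. The product $L(f,g)^n \vol(Y,g)$ is invariant under scaling, so we assume that $L(f,g) = 1$.

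\medskip

\noindent{\bf Case (a).} The map $F$ of Theorem \ref{mapthm} descends to a Lipschitz map $\bar{F} : Y \to M$. The geodesic homotopy from $F$ to $\tilde{f}$ is equivariant, so $\bar{F}$ is homotopic to $f$. By the inequality of arithmetic and geometric means, $|\det dF| \leq (|dF|^2/n)^{n/2} \leq 1$ almost everywhere. Hence
$$
|\deg f| \vol(M, g_0) = \left| \int_Y \det d\bar{F} \right| \leq \vol(Y,g).
$$

If equality holds, then $d\bar{F}$ is a linear isometry almost everywhere, so $\bar{F}$ is $1$-Lipschitz. A $1$-Lipschitz map between closed connected oriented Riemannian $n$-manifolds, such that the volume of the source is the absolute value of the degree times the volume of the target, is a Riemannian covering (\cite{bcg1}, Appendix C). So $f$ is homotopic to a Riemannian covering. The converse is immediate.

\medskip

\noindent{\bf Case (b).} Let $\Omega_i$ be the form on $\DD_i$ given by Lemma \ref{calibration} for the factor $(X_i, g_0)$. Then $\Omega = \Omega_1 \wedge \dots \wedge \Omega_k$ is a closed $G$-invariant $n$-form on $\prod \DD_i$, and its restriction to $X$ is the volume form. Composing the map $u^{\epsilon}$ of Lemma \ref{family} with the map of Proposition \ref{product}, we obtain a smooth equivariant map
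$$
\Psi = (\Psi_1, \dots, \Psi_k) : \tilde{Y} \to \prod_i \DD_i.
$$
Each $\DD_i$ is convex, and $G$ acts on it affinely in terms of densities. So the straight line homotopy from $\Psi$ to $y \mapsto \mu_{\tilde{f}(y)}$ is equivariant, and the pull-back of $\Omega$ by this homotopy descends to a closed form on $Y \times [0,1]$. By Stokes' theorem,
\begin{equation} \label{degree}
\left| \int_Y \Psi^* \Omega \right| = |\deg f| \vol(M, g_0).
\end{equation}

\medskip

Fix $y \in \tilde{Y}$ and put $t_i = |d\Psi_i|^2/h_i^2$. Since $h_i^2 = n_i/n$, Proposition \ref{product} and (\ref{gradbound}) give
$$
\sum_i \frac{n_i}{n} t_i = \sum_i |d\Psi_i|^2 \leq \int \sum_j du^{\epsilon}(e_j)^2 \, d\pi \leq (1+\epsilon)^2.
$$
The norm of a wedge product of decomposable forms is at most the product of their norms. Expanding each $\Psi_i^* \Omega_i$ as in Lemma \ref{calibration}, and using the weighted inequality of arithmetic and geometric means, we get
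$$
|\Psi^* \Omega| \leq \prod_i t_i^{n_i/2} \leq \left( \sum_i \frac{n_i}{n} t_i \right)^{n/2} \leq (1+\epsilon)^n.
$$
Together with (\ref{degree}), this shows that $|\deg f| \vol(M,g_0) \leq (1+\epsilon)^n \vol(Y,g)$. Letting $\epsilon \to 0$ finishes the proof. $\diamond$

\begin{thebibliography}{BCG96}

\bibitem[BCG95]{bcg1} G. Besson, G. Courtois and S. Gallot, Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative, {\it Geom. Funct. Anal.} 5 (1995), 731--799.

\bibitem[BCG96]{bcg2} G. Besson, G. Courtois and S. Gallot, Minimal entropy and Mostow's rigidity theorems, {\it Ergodic Theory Dynam. Systems} 16 (1996), 623--649.

\bibitem[Bis17]{biswas} K. Biswas, Hyperbolic $p$-barycenters, circumcenters, and Moebius maps, preprint, 2017.

\bibitem[BLY94]{bly} J.-P. Bourguignon, P. Li and S.-T. Yau, Upper bound for the first eigenvalue of algebraic submanifolds, {\it Comment. Math. Helv.} 69 (1994), 199--207.

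\bibitem[BI10]{bi1} D. Burago and S. Ivanov, Boundary rigidity and filling volume minimality of metrics close to a flat one, {\it Ann. of Math.} 171 (2010), 1183--1211.

\bibitem[BI13]{bi2} D. Burago and S. Ivanov, Area minimizers and boundary rigidity of almost hyperbolic metrics, {\it Duke Math. J.} 162 (2013), 1205--1248.

\bibitem[CF03a]{cf1} C. Connell and B. Farb, Minimal entropy rigidity for lattices in products of rank one symmetric spaces, {\it Comm. Anal. Geom.} 11 (2003), 1001--1026.

\bibitem[CF03b]{cf2} C. Connell and B. Farb, The degree theorem in higher rank, {\it J. Differential Geom.} 65 (2003), 19--59.

\bibitem[CD04]{cd} C. Croke and N. Dairbekov, Lengths and volumes in Riemannian manifolds, {\it Duke Math. J.} 125 (2004), 1--14.

\bibitem[Gro83]{gromov} M. Gromov, Filling Riemannian manifolds, {\it J. Differential Geom.} 18 (1983), 1--147.

\bibitem[Hel84]{helgason} S. Helgason, {\it Groups and Geometric Analysis}, Academic Press, 1984.

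\bibitem[Kat82]{katok} A. Katok, Entropy and closed geodesics, {\it Ergodic Theory Dynam. Systems} 2 (1982), 339--365.

\bibitem[LP19]{lp} A. Lapidoth and C. Pfister, Two measures of dependence, {\it Entropy} 21 (2019), article 778.

\bibitem[LYZ05]{lyz} E. Lutwak, D. Yang and G. Zhang, $L_p$ John ellipsoids, {\it Proc. London Math. Soc.} 90 (2005), 497--520.

\bibitem[Mer16]{merlin} L. Merlin, Minimal entropy for uniform lattices in product of hyperbolic planes, {\it Comment. Math. Helv.} 91 (2016), 107--129.

\bibitem[Rua24]{ruan} Y. Ruan, The Cayley hyperbolic space and volume entropy rigidity, {\it Math. Z.} 306 (2024).

\bibitem[Ver99]{verovic} P. Verovic, Probl\`eme de l'entropie minimale pour les m\'etriques de Finsler, {\it Ergodic Theory Dynam. Systems} 19 (1999), 1637--1654.

\end{thebibliography}

\end{document}
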